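\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Reduction from Multi-Parameter\\ to Single-Parameter Bayesian Contract Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian contract design (BCD), a principal pays for the outcomes produced by an agent whose action and type are both hidden from her. A multi-parameter type determines all of the agent's costs and outcome distributions. A single-parameter type only scales his costs. Castiglioni, Chen, Li, Xu and Zuo (SODA 2025) reduced the first model to the second in time polynomial in the input size and $\log(1/\xi)$, so that $\beta$-approximate contracts or menus are converted to $(\beta-\xi)$-approximate ones.

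We give a short, self-contained proof of this theorem, with the same numbers of actions, outcomes and types. We keep their construction, up to the choice of parameters, and replace its analysis. The principal's utility can be bounded by difference quotients of the agent's maximum utility. It is therefore enough to compare that maximum in the two instances, and we never have to determine what any type chooses. One comparison lemma gives both directions of the reduction, and the conversion is an explicit affine map. The exact version of the theorem follows too, and the constructed type distribution is regular for every input prior.
\end{abstract}

\section{Introduction}

A principal who hires an agent often lacks two kinds of information. She does not know his abilities (\emph{adverse selection}), and she does not see what he does (\emph{moral hazard}). Bayesian contract design (BCD) asks how she should pay him when both are hidden. In the \emph{multi-parameter} model, each agent type has its own action costs and outcome distributions. In the \emph{single-parameter} model, whose algorithmic study was begun by Alon, D\"utting and Talgam-Cohen~\cite{ADT}, types differ only in their cost per unit of effort.

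In auction design, one-dimensional types make revenue maximization tractable~\cite{Myerson}. Castiglioni, Chen, Li, Xu and Zuo~\cite{CCLXZ} showed that contracts behave differently: multi-parameter BCD reduces to single-parameter BCD, with an arbitrarily small loss in the approximation ratio. Their construction gives each original type a block of actions and places the blocks at exponentially separated scales.

The analysis of this construction is long, because a type may choose an action outside his own block. In one direction, the proof in~\cite{CCLXZ} checks each kind of deviation in turn. In the other, it classifies the types by their choices and modifies the given solution through three intermediate mechanisms, using eight auxiliary lemmas. It then invokes a conversion from approximate to exact incentive compatibility. We know of no other proof of the theorem. This paper gives one that does not follow the agent's choices at all.

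\subsection{Main Result and Techniques}

We prove the main theorem of~\cite{CCLXZ} in full (Theorem~\ref{thm:main}), together with its exact version (Corollary~\ref{cor:exact}). A small change to an instance can change the agent's best response, and with it the principal's utility, by a large amount. It changes the agent's \emph{maximum utility} only slightly. We work with this stable quantity.

For a menu $P$, let $A(P)$ and $U(P)$ be the expected utilities of the agent and the principal. Let $P_\lambda$ be obtained by moving each contract a fraction $\lambda$ of the way toward the reward vector. In every instance,
\[
U(P)\;\le\;\frac{A(P_\lambda)-A(P)}{\lambda}\;\le\;\frac{U(P_\lambda)}{1-\lambda}
\]
(Lemma~\ref{lem:slope}). Suppose that two instances have the same $A$ up to an error of $\lambda^2$. Then their middle terms agree up to $2\lambda$, so $P_\lambda$ earns in either instance almost as much as $P$ earns in the other. The only fact we need about the construction is thus a comparison of the two functions $A$ (Lemma~\ref{lem:compare}), and it comes from one bound on a quadratic. The same inequalities give an explicit lower bound on the optimum, which turns the additive loss into a multiplicative one. Bit-size bounds for linear programs are needed only for the exact version.

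\subsection{Discussion of Related Work}

The instance in Section~\ref{sec:construct} is due to~\cite{CCLXZ}. This includes its exponential scales, its small surcharge on costs, and its extra outcome, action and type. We change only the parameters, so that the extra type is the next term of the same geometric sequence. The rounding argument for Corollary~\ref{cor:exact} is also theirs. Our contribution is the analysis through the agent's utility.

The two ideas behind Lemma~\ref{lem:slope} are known. D\"utting, Roughgarden and Talgam-Cohen~\cite{DRT21} mix a contract with the reward vector to turn approximate incentive compatibility into exact incentive compatibility, in analogy with price discounts in auctions (see, e.g.,~\cite{DW}). Castiglioni, Marchesi and Gatti~\cite{CMG23} extend this to menus, and their version is the one invoked in~\cite{CCLXZ}. Lemma~\ref{lem:slope} is the same revealed-preference argument, stated in terms of values. Recovering a designer's profit from derivatives of the agent's utility is classical in mechanism design; see Rochet~\cite{Rochet} and Hart and Reny~\cite{HR}. Lemma~\ref{lem:opt} is a crude relative of the known guarantees for linear contracts~\cite{DRT19,CMG22}.

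Bernasconi, Castiglioni and Celli~\cite{BCC} give an additive PTAS for single-parameter BCD, which indicates that the reduction is specific to multiplicative approximation. They also mix with the reward vector in both directions, to compare an instance with its discretization. Their two instances share an action set, and they transfer approximate best responses between them. For a survey of the field, see~\cite{DFT}.

\section{Preliminaries: Bayesian Contract Design (BCD)}\label{sec:prelim}

Write $[K]=\{1,\dots,K\}$ and $\langle n\rangle=\{0,\dots,n-1\}$. An instance has $m$ outcomes with rewards $r\in[0,1]^m$, a set $\langle n\rangle$ of actions, and $K$ types. Type $k$ has probability $\mu_k>0$. When he takes action $i$, he bears a cost $c^k_i\ge0$ and the outcome is drawn from a distribution $F^k_i$. Action $0$ is an \emph{opt-out} action, meaning that $c^k_0=0$ for all $k$. A general instance is called \emph{multi-parameter}. It is \emph{single-parameter} if $F^k_i=F_i$ and $c^k_i=\theta_kc_i$ for some numbers $\theta_k\ge0$. All data are rational.

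\paragraph{Contracts and Menus.}
A \emph{contract} is a payment vector $p\in\mathbb R^m_+$, and a \emph{menu} is a finite nonempty set $P$ of contracts. A \emph{single contract} is a menu of size one. Type $k$ picks a pair $(p^k,a_k)\in P\times\langle n\rangle$ attaining
\[
A_k(P)=\max_{p\in P,\;i\in\langle n\rangle}\bigl[\ip{F^k_i}{p}-c^k_i\bigr],
\]
with ties resolved in the principal's favor. The opt-out action ensures $A_k(P)\ge0$. The agent's expected utility, the principal's expected utility and the optimal welfare are
\[
A(P)=\sum_k\mu_kA_k(P),\qquad U(P)=\sum_k\mu_k\ip{F^k_{a_k}}{r-p^k},\qquad W=A(\{r\})\in[0,1].
\]
The two parties' utilities from type $k$ add up to $\ip{F^k_{a_k}}{r}-c^k_{a_k}\le A_k(\{r\})$. Hence
\begin{equation}\label{eq:welfare}
A(P)+U(P)\le W.
\end{equation}

\paragraph{The Design Problems.}
The principal maximizes $U$ either over all menus or over single contracts. We treat both problems at once and write $\OPT$ for the optimum of the one under consideration. The zero contract and \eqref{eq:welfare} show that $0\le\OPT\le W$. For $\beta\in[0,1]$, a solution $P$ is \emph{$\beta$-approximate} if $U(P)\ge\beta\,\OPT$.

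In~\cite{CCLXZ}, a solution is written as an incentive compatible mechanism. This is a list of pairs $(p^k,a_k)$ with $p^k\in\mathbb R^m_+$ such that
\begin{equation}\label{eq:ic}
\ip{F^k_{a_k}}{p^k}-c^k_{a_k}\;\ge\;\ip{F^k_i}{p^j}-c^k_i\qquad\text{for all }j,k\in[K],\ i\in\langle n\rangle,
\end{equation}
and $p^1=\dots=p^K$ in the single-contract problem. The two descriptions are interchangeable. The choices made under a menu can be found by enumeration and satisfy \eqref{eq:ic}. Conversely, the contracts of such a mechanism form a menu of at least the same value. For a fixed action profile $a=(a_k)_k$, maximizing the principal's utility subject to these constraints is a linear program. If it is feasible, we call its value $\mathit{LP}(a)$. Thus $\OPT=\max_a\mathit{LP}(a)$, and the optimum is attained.

\section{Warm-up: The Principal's Utility as a Slope}\label{sec:warmup}

For a menu $P$ and $\lambda\in(0,1)$, define
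\[
P_\lambda=\{(1-\lambda)p+\lambda r:\ p\in P\}.
\]

\begin{lemma}\label{lem:slope}
In every instance,
\[
U(P)\;\le\;\frac{A(P_\lambda)-A(P)}{\lambda}\;\le\;\frac{U(P_\lambda)}{1-\lambda}.
\]
\end{lemma}

\begin{proof}
Fix a type, an action and a contract $p$, and let $v$ be the principal's resulting utility. Replacing $p$ by $p+\lambda(r-p)$ adds $\lambda v$ to the agent's utility and leaves the principal with $(1-\lambda)v$. Under $P_\lambda$, each type can imitate the choice he makes under $P$, so $A(P_\lambda)\ge A(P)+\lambda U(P)$. Under $P$, he can imitate the choice he makes under $P_\lambda$, so $A(P)\ge A(P_\lambda)-\frac{\lambda}{1-\lambda}U(P_\lambda)$.
\end{proof}

As a first application, we bound the optimum from below.

\begin{lemma}\label{lem:opt}
In every instance, and for both design problems, $\OPT\ge W^2/4$.
\end{lemma}

\begin{proof}
Assume $W>0$ and put $\alpha=1-W/2$. On each outcome, the contract $\alpha r$ pays at most $W/2$ less than $r$, so $A(\{\alpha r\})\ge W/2$. Also $A(\{0\})=0$. Lemma~\ref{lem:slope} with $P=\{0\}$ and $\lambda=\alpha$ gives $U(\{\alpha r\})\ge\frac{1-\alpha}{\alpha}\cdot\frac W2\ge W^2/4$.
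\end{proof}

\section{The Reduction from Multi-Parameter to Single-Parameter BCD}\label{sec:reduction}

From now on, $I^M$ is a multi-parameter instance, and $A,U,W,\OPT$ refer to it. As in~\cite{CCLXZ}, its costs as well as its rewards lie in $[0,1]$. This can always be arranged by dividing both by a common factor.

\begin{theorem}[{\cite[Theorem 4.1]{CCLXZ}}]\label{thm:main}
Let $I^M$ have $n$ actions, $m$ outcomes, $K$ types and bit length $L$, and let $\xi>0$. In time $\poly(L,\log(1/\xi))$, one can construct a single-parameter instance $I^S$ with $nK+1$ actions, $m+1$ outcomes and $K+1$ types that has the following property. For every $\beta$, each $\beta$-approximate menu (resp.\ single contract) for $I^S$ can be converted in time $\poly(L,\log(1/\xi))$ into a $(\beta-\xi)$-approximate menu (resp.\ single contract) for $I^M$.\footnote{As usual, the given solution is taken to have polynomial length. For a longer one, the conversion time is also polynomial in that length.}
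\end{theorem}

\begin{corollary}[The Exact Version]\label{cor:exact}
If a rational $\beta\in(0,1]$ with denominator $d$ is specified in advance, then the conclusion of Theorem~\ref{thm:main} holds with $\beta$ in place of $\beta-\xi$ and with running time $\poly(L,\log d)$. In particular, optimal solutions are converted to optimal solutions in time $\poly(L)$.
\end{corollary}

The case $\beta=1$ is \cite[Corollary 4.2]{CCLXZ}.

\subsection{Implications of Theorem~\ref{thm:main}}

Single-parameter instances are a special case of multi-parameter ones, so the two problems reduce to each other. As shown in~\cite{CCLXZ}, the theorem carries the inapproximability of single contracts~\cite{CMG22} and of menus~\cite{CMG23} over to the single-parameter model. That paper also shows that the hardness persists for regular type distributions, by checking that a uniform prior in $I^M$ leads to a regular one in $I^S$. With our parameters, every prior does (Remark~\ref{rem:regular}).

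\subsection{Construction of the Reduction}\label{sec:construct}

The construction has one parameter $\lambda\in(0,1/2]$. Let $\mu_{\min}=\min_{k\in[K]}\mu_k$, and set
\[
\eps=\lambda^2,\qquad T=\frac{3}{\eps\,\mu_{\min}},\qquad \mu_{K+1}=1 .
\]
The instance $I^S$ is as follows.
\begin{itemize}
\item \textbf{Outcomes.} There are the $m$ original outcomes and a dummy outcome with reward $0$. We write a contract as $(p,z)$, where $z$ is the payment on the dummy outcome.
\item \textbf{Types.} For $k\in[K+1]$, the type $\theta_k=T^k$ has probability $\bar\mu_k=\mu_k\theta_k/C$, where $C=\sum_{k=1}^{K+1}\mu_k\theta_k$.
\item \textbf{Actions.} For $j\in[K]$ and $i\in\langle n\rangle$, action $(j,i)$ takes $(c^j_i+\eps)/\theta_j^2$ units of effort. With probability $1/\theta_j$ it draws an outcome from $F^j_i$, and otherwise it yields the dummy outcome. There is also an opt-out action, which takes no effort and always yields the dummy outcome.
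\end{itemize}

\paragraph{Notation.}
We write $\bar A,\bar U,\bar W,\overline{\OPT}$ for $C$ times the corresponding quantities of $I^S$. Inequality \eqref{eq:welfare} and Lemma~\ref{lem:slope} are unaffected by this scaling. For a menu $\bar P$ of $I^S$, its \emph{restriction} is the menu $P=\{p:(p,z)\in\bar P\}$ of $I^M$, and we put
\[
Z(\bar P)=\theta_{K+1}\cdot\max\{z:(p,z)\in\bar P\}.
\]
The reward vector of $I^S$ is $(r,0)$. Hence $\bar P_\lambda$ has restriction $P_\lambda$, and $Z(\bar P_\lambda)=(1-\lambda)Z(\bar P)$.

\paragraph{The Conversion.}
Given $\bar P$, we output $P_\lambda$. That is, we apply the map
\[
(p,z)\;\longmapsto\;(1-\lambda)p+\lambda r
\]
to each contract. A single contract is mapped to a single contract.

\subsection{Main Arguments}

The following lemma, proved in Section~\ref{sec:compare}, contains all that we need about incentives in $I^S$.

\begin{lemma}\label{lem:compare}
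Let $\bar P$ be a menu of $I^S$ with restriction $P$. Then
\begin{align}
\bar A(\bar P)&\ge A(P)+Z(\bar P)-\eps, \label{eq:lower}\\
\bar A(\bar P)&\le A(P)+(1+\eps)Z(\bar P)+\eps\qquad\text{provided that }A(P)\le2. \label{eq:upper}
\end{align}
\end{lemma}

Together with Lemma~\ref{lem:slope}, it transfers the principal's utility in both directions.

\begin{proposition}\label{prop:transfer}
Let $f(x)=(1-\lambda)(x-2\lambda)$.
\begin{enumerate}
\item[(i)] For both design problems, $\overline{\OPT}\ge f(\OPT)$.
\item[(ii)] If a menu $\bar P$ of $I^S$ has restriction $P$ and $\bar U(\bar P)\ge0$, then $U(P_\lambda)\ge f(\bar U(\bar P))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $P$ be optimal for $I^M$, and let $\bar P=\{(p,0):p\in P\}$. Then $Z(\bar P)=Z(\bar P_\lambda)=0$, and $A(P)\le W\le1$ by \eqref{eq:welfare}. Apply \eqref{eq:lower} to $\bar P_\lambda$ and \eqref{eq:upper} to $\bar P$. With Lemma~\ref{lem:slope} at both ends, we get
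\[
\frac{\bar U(\bar P_\lambda)}{1-\lambda}\;\ge\;\frac{\bar A(\bar P_\lambda)-\bar A(\bar P)}{\lambda}\;\ge\;\frac{A(P_\lambda)-A(P)-2\eps}{\lambda}\;\ge\;U(P)-2\lambda .
\]
This proves (i), since $\bar P_\lambda$ is a single contract whenever $P$ is.

(ii) We first check that \eqref{eq:upper} applies to $\bar P_\lambda$. Using \eqref{eq:lower}, then \eqref{eq:welfare} in $I^S$ with $\bar U(\bar P)\ge0$, and then \eqref{eq:upper} for the menu $\{(r,0)\}$, we have
\[
A(P)\;\le\;\bar A(\bar P)+\eps\;\le\;\bar W+\eps\;\le\;W+2\eps .
\]
Passing from $P$ to $P_\lambda$ raises no payment by more than $\lambda$, so $A(P_\lambda)\le1+2\eps+\lambda\le2$.

Now apply \eqref{eq:upper} to $\bar P_\lambda$ and \eqref{eq:lower} to $\bar P$. The $Z$ terms can be dropped from the difference, because $(1+\eps)Z(\bar P_\lambda)=(1+\lambda^2)(1-\lambda)Z(\bar P)\le Z(\bar P)$. With Lemma~\ref{lem:slope} at both ends, we get
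\[
\frac{U(P_\lambda)}{1-\lambda}\;\ge\;\frac{A(P_\lambda)-A(P)}{\lambda}\;\ge\;\frac{\bar A(\bar P_\lambda)-\bar A(\bar P)-2\eps}{\lambda}\;\ge\;\bar U(\bar P)-2\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After rounding $\xi$ down, we may assume that it is a power of $1/2$ and at most $1$. Compute $W$ from its definition. If $W=0$, then the zero contract is optimal for $I^M$, so we build $I^S$ with $\lambda=1/2$ and always output that contract. Otherwise, take
\[
\lambda=\xi W^2/24 .
\]
The numbers $\lambda$ and $T$ have bit length $\poly(L,\log(1/\xi))$, and the construction uses only powers $T^k$ with $k\le2K$. So the construction and the conversion run in the stated time.

Let $\bar P$ be $\beta$-approximate for $I^S$. In particular, $\bar U(\bar P)\ge0$. The function $f$ is increasing, and $f(x)\ge x-3\lambda$ for $x\le1$. Proposition~\ref{prop:transfer}(i) therefore gives $\bar U(\bar P)\ge\beta\,\overline{\OPT}\ge\beta\,\OPT-3\lambda$. By Proposition~\ref{prop:transfer}(ii) and Lemma~\ref{lem:opt},
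\[
U(P_\lambda)\;\ge\;f(\beta\,\OPT-3\lambda)\;\ge\;\beta\,\OPT-6\lambda\;=\;\beta\,\OPT-\xi W^2/4\;\ge\;(\beta-\xi)\,\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
A feasible, bounded rational linear program can be solved in polynomial time, and its value has bit length at most a fixed polynomial in its size~\cite{Schrijver}. So we can compute an integer $D=2^{\poly(L)}$ such that every value $\mathit{LP}(a)$ of $I^M$, including $\OPT$, has denominator at most $D$. Apply Theorem~\ref{thm:main} with $\xi=1/(2dD^2)$, and let $a$ be the action profile chosen under its output. Since $\OPT\le1$, we have $\mathit{LP}(a)-\beta\,\OPT\ge-\xi$. The left side is a rational number with denominator at most $dD^2$, so it is nonnegative. We output an optimal solution of the linear program for $a$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compare}}\label{sec:compare}

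Write $Z=Z(\bar P)$. Let $\bar A_k$ be $\theta_k$ times the maximum utility of type $\theta_k$ under $\bar P$. Since $C\bar\mu_k=\mu_k\theta_k$ and $\mu_{K+1}=1$,
\begin{equation}\label{eq:sum}
\bar A(\bar P)=\sum_{k\in[K]}\mu_k\bar A_k+\bar A_{K+1}.
\end{equation}
If type $\theta_k$ takes contract $(p,z)$ and action $(j,i)$, then $\theta_k$ times his utility equals
\[
g+(\theta_k-t)z,\qquad\text{where}\quad t=\frac{\theta_k}{\theta_j}=T^{k-j}\quad\text{and}\quad g=t\ip{F^j_i}{p}-t^2(c^j_i+\eps).
\]
The opt-out action fits the same expression with $t=g=0$. In all cases, $0\le(\theta_k-t)z\le\theta_kz$.

\paragraph{Lower Bound.}
For $k\in[K]$, the actions $(k,i)$ have $t=1$, so the largest $g$ available with them is $A_k(P)-\eps$. Hence $\bar A_k\ge A_k(P)-\eps$. The last type can opt out under the contract with the largest $z$, so $\bar A_{K+1}\ge Z$. Substituting into \eqref{eq:sum} gives \eqref{eq:lower}.

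\paragraph{Upper Bound.}
Suppose $A(P)\le2$. Each $A_j(P)$ is nonnegative, so each is at most $2/\mu_{\min}$. Thus $\ip{F^j_i}{p}\le A_j(P)+1\le3/\mu_{\min}=\eps T$ for all $j$, $i$ and $p\in P$. It follows that
\[
g\;\le\;\eps\,t\,(T-t).
\]
The right side is at most $\eps$ when $t\le1/T$, and at most $0$ when $t\ge T$. The only other possible value is $t=1$, where $g\le A_k(P)$. For $k\in[K]$ we also have $\theta_kz\le Z/T\le\eps Z$, and so $\bar A_k\le A_k(P)+\eps+\eps Z$. For $k=K+1$, every action has $t=0$ or $t\ge T$, and so $\bar A_{K+1}\le Z$. Substituting into \eqref{eq:sum} gives \eqref{eq:upper}. \qed

\medskip
This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}. We end with two byproducts.

\begin{remark}[Regularity]\label{rem:regular}
The distribution $\bar\mu$ is called \emph{regular}~\cite{ADT,CCLXZ} if its virtual costs $\phi_1=\theta_1$ and $\phi_k=\theta_k+(\theta_k-\theta_{k-1})\sum_{j<k}\bar\mu_j/\bar\mu_k$ are nondecreasing in $k$. For $2\le k\le K+1$, we have $\sum_{j<k}\mu_j\theta_j\le\theta_{k-1}\le\mu_k\theta_k$, because $T\ge1/\mu_{\min}$. Hence $\theta_k\le\phi_k\le2\theta_k$. Since $T>2$, the distribution $\bar\mu$ is regular for every prior $\mu$.
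\end{remark}

\begin{remark}[Menu size and ties]
Neither direction of Proposition~\ref{prop:transfer} increases the number of contracts, and Lemma~\ref{lem:opt} uses only one. So for every $s\ge1$, the same proof gives Theorem~\ref{thm:main} for menus of at most $s$ contracts. Also, Lemma~\ref{lem:slope} does not use the tie-breaking rule. The output in Theorem~\ref{thm:main} therefore earns at least $(\beta-\xi)\,\OPT$ however the agent breaks ties.
\end{remark}

\end{document}
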